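# Sharp rates for projected SGD on difference-of-convex losses: momentum gives an exponential speed-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case rate at which unmodified projected stochastic gradient descent (SGD) approaches Goldstein stationarity on differences of Lipschitz convex functions. This class contains the training loss of every ReLU network on a compact convex parameter set, with gradients computed by backpropagation. After $N$ steps with heavy-ball momentum $\beta\le 1-N^{-1/2}$, the dimension-free error is

$$\Theta\Big(\min\Big\{\sqrt{1-\beta},\ \frac1{\log N}\Big\}\Big).$$

So plain SGD needs $\exp(\Theta(1/\varepsilon))$ steps to reach accuracy $\varepsilon$. The lower bound holds with exact gradients and for every deterministic adaptive step-size rule. When $1-\beta$ is a small multiple of $\varepsilon^2$, the same method finds a $(\delta,\varepsilon)$-stationary point in $O(\delta^{-1}\varepsilon^{-3})$ steps, with no random scaling, smoothing or clipping. In fixed dimension $d$, the rate of constant-step SGD is $N^{-\Theta(1/d)}$.

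## 1. Setting and results

Zheng and Lamperski [1] proposed measuring the progress of projected SGD with the Goldstein subdifferential, and proved rates for smooth losses. The neural-network losses that motivate the algorithm are usually neither smooth nor weakly convex. We ask how fast the same algorithm converges on such losses.

### 1.1 The problem class

Let $X\subseteq\mathbb R^d$ be nonempty, closed and convex, with projection $\Pi_X$ and normal cones $N_X(x)$. A *subgradient* of $\varphi:X\to\mathbb R$ at $x$ is a vector $u$ with $\varphi(y)\ge\varphi(x)+\langle u,y-x\rangle$ for all $y\in X$.

The loss $f$ comes with nonempty sets $\mathcal D(x)$ of generalized gradients. Examples are the Clarke subdifferential and the set of outputs of backpropagation.

**Definition.** The pair $(f,\mathcal D)$ belongs to $\mathrm{DC}(G)$ if $f=\varphi-\psi$ on $X$ and every $v\in\mathcal D(x)$ can be written as $v=u-w$, where $u,w$ are subgradients of $\varphi,\psi$ at $x$ and $|u|,|w|\le G$.

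The functions $\varphi,\psi$ are then convex and $G$-Lipschitz on $X$. The algorithm never sees them. The class contains every difference of $G$-Lipschitz convex functions on $\mathbb R^d$, with its Clarke subdifferential. For compact $X$ and suitable $G$, it also contains smooth losses, Lipschitz weakly convex losses, and network losses (Proposition 5).

Starting from $x_0\in X$ and $m_0=0$, projected SGD with momentum $\beta\in[0,1)$ is

$$x_{k+1}=\Pi_X\big(x_k+\alpha_k(\beta m_k-\theta g_k)\big),\qquad m_{k+1}=\frac{x_{k+1}-x_k}{\alpha_k},\qquad \theta:=1-\beta. \tag{1}$$

For $\beta=0$ this is plain projected SGD. For constant $\alpha_k$ it is the projected heavy-ball method. With $\mathcal F_k$ denoting the history before $g_k$ is drawn, we assume throughout that

$$v_k:=\mathbb E[g_k\mid\mathcal F_k]\in\mathcal D(x_k),\qquad \mathbb E[|g_k|^2\mid\mathcal F_k]\le G^2,\qquad f(x_0)-\inf_Xf\le\Delta .$$

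Write $\xi_k=g_k-v_k$. We measure stationarity by

$$S_\delta(x)=\operatorname{dist}\Big(0,\ \operatorname{conv}\bigcup_y\mathcal D(y)+\operatorname{conv}\bigcup_yN_X(y)\Big),$$

where the unions run over $y\in X$ with $|y-x|\le\delta$. The point $x$ is *$(\delta,\varepsilon)$-stationary* if $S_\delta(x)\le\varepsilon$.

For $X=\mathbb R^d$ and Clarke subgradients, this is the usual Goldstein criterion. For an $\ell$-smooth loss, it differs from the criterion of [1] by at most $\ell\delta$. We always have $S_\delta(x_k)\le|v_k|\le G$. If $S$ is not measurable, read its expectations as outer expectations.

Below, $C$ and $\lesssim$ denote absolute constants, and $C_d$ denotes constants depending only on $d$.

### 1.2 Main theorems

**Theorem 1 (dimension-free upper bound).** Let $(f,\mathcal D)\in\mathrm{DC}(G)$ and $\alpha_k=\alpha>0$. Let $M,N$ be integers with $\max\{2,1/\theta\}\le M\le N$, and put $b_k=\sum_{i=k+1}^{k+M}|x_i-x_{i-1}|$. Then

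$$\frac1N\sum_{k=0}^{N-1}\mathbb E\,S_{b_k}(x_k)^2\le C\Big(\frac{\Delta}{\alpha N}+G^2\min\Big\{\theta,\frac1{\log^2M}\Big\}\Big), \tag{2}$$

$$\frac1N\sum_{k=0}^{N-1}\mathbb E\,b_k^2\le(\alpha M)^2\min\Big\{G^2,\ C\Big(\frac\Delta{\alpha N}+\theta G^2\Big)\Big\}. \tag{3}$$

A *step-size rule* chooses $\alpha_k>0$ as a deterministic function of the problem parameters and of the iterates, function values and gradients seen up to time $k$. This includes arbitrary schedules, normalized and norm-clipped steps, AdaGrad-norm, and Polyak steps.

**Theorem 2 (matching lower bound).** Fix $N\ge2$, $\beta\in[0,1)$, $G,\Delta>0$ and a step-size rule. There is a piecewise linear $f\in\mathrm{DC}(G)$ on some $X=\mathbb R^d$, with its Clarke subdifferential and with $f(x_0)-\inf f=\Delta$, that has the following property. When (1) is run with exact gradients, $f$ is affine near each of $x_0,\dots,x_N$, and for all $k\le N$ and $\delta<\Delta/G$,

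$$f(x_k)=f(x_0),\qquad S_\delta(x_k)\ge\frac G{41}\min\Big\{\sqrt\theta,\ \frac1{\lceil\log_2N\rceil+1}\Big\}.$$

Let $\varepsilon^*(N,\beta)$ be the infimum of those $\varepsilon$ for which some step-size rule achieves $\min_{k\le N}S_\delta(x_k)\le\varepsilon$ with probability at least $1/2$ on every problem as above, in every dimension.

**Corollary 3.**

(a) Let $0<\delta<\Delta/G$, $N\ge2$ and $1-\beta\ge N^{-1/2}$. With constants depending only on $\Delta/(G\delta)$,

$$\varepsilon^*(N,\beta)=\Theta\Big(G\min\Big\{\sqrt{1-\beta},\frac1{\log N}\Big\}\Big).$$

(b) Let $\delta>0$ and $0<\varepsilon\le G$. For suitable $1-\beta=\Theta(\varepsilon^2/G^2)$, $\alpha=\Theta(\delta\varepsilon/G^2)$ and

$$N=O\Big(\frac{\Delta G^2}{\delta\varepsilon^3}+\frac{G^2}{\varepsilon^2}\Big),$$

a uniformly chosen iterate among $x_0,\dots,x_{N-1}$ is $(\delta,\varepsilon)$-stationary with probability at least $1/2$. With exact gradients, such an iterate can be identified deterministically.

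So there is a threshold at $1-\beta\asymp\varepsilon^2/G^2$. Part (b) gives polynomial complexity when $1-\beta$ is a small multiple of this value. If instead $1-\beta>(41\varepsilon/G)^2$, Theorem 2 shows that every step-size rule needs at least $2^{G/(41\varepsilon)-2}$ steps when $\varepsilon/G$ is small.

**Theorem 4 (fixed dimension).** Let $\beta=0$.

(a) Let $(f,\mathcal D)\in\mathrm{DC}(G)$, $\alpha_k=\alpha$, and $|g_k|\le G$ almost surely. For every integer $1\le M\le\sqrt N$ and $\delta=\alpha GM$,

$$\frac1N\sum_{k=0}^{N-1}\mathbb E\,S_\delta(x_k)^2\le\frac{2\Delta}{\alpha N}+C_d\,G^2M^{-1/(24d+2)}.$$

(b) Let $N\ge2$, $J\ge1$ and $d\ge2J+1$. Let $\alpha_0,\dots,\alpha_{N-1}$ be fixed in advance, and put $R=\sum_k\alpha_k/\min_k\alpha_k$. Then the conclusion of Theorem 2 holds on $\mathbb R^d$ with the bound

$$S_\delta(x_k)\ge \frac{G}{41\,J R^{1/J}}.$$

For fixed $\delta<\Delta/G$, take $M=\lfloor\sqrt N\rfloor$ in (a) and $R=N$ in (b). The worst-case error of the best constant step size in dimension $d\ge3$ is then between $\Omega(N^{-1/\lfloor(d-1)/2\rfloor})$ and $O(N^{-1/(96d+8)})$. Taking $J=\lceil\log N\rceil$ shows that the rate $1/\log N$ already occurs in dimension $O(\log N)$.

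### 1.3 Previous results and what is new

**Smooth and weakly convex losses.** Davis and Drusvyatskiy [2] proved polynomial rates for projected SGD, and Mai and Johansson [3] did so with momentum. Zheng and Lamperski [1] obtained a mean-square Goldstein rate $N^{-1/3}$ for smooth losses and asked whether the gap to the rate $N^{-1/2}$ of [2] is intrinsic.

For independent data, the gap disappears if a radius of order $N^{-1/4}$ is allowed. Let $f$ be $\ell$-smooth, let $t=1/(2\ell)$, and let $\hat x_k$ minimize $f(y)+|y-x_k|^2/(2t)$ over $X$. By [2], the average of $\mathbb E|x_k-\hat x_k|^2/t^2$ is at most $2\Delta/(\alpha N)+\alpha G^2/t$. Moreover $(x_k-\hat x_k)/t\in\nabla f(\hat x_k)+N_X(\hat x_k)$, so $\alpha\asymp N^{-1/2}$ gives the claim. The real difficulty begins beyond weak convexity.

**The unmodified algorithm beyond weak convexity.** Asymptotic convergence is known for tame losses [4, 5], also with momentum [6]. It can fail for general Lipschitz functions [7].

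The closest quantitative result is due to Chzhen and Schechtman [8]. For the noiseless subgradient method on semialgebraic functions, they prove a mean-square rate $N^{-2/(3r+8)}$ for Riemannian gradients on nearby strata. Here $r\le d$ is the rank of a stratification, and the constants depend on that stratification. Their class and ours are incomparable.

**Modified algorithms.** Following Zhang et al. [9], Cutkosky, Mehta and Orabona [10] obtained $O(\delta^{-1}\varepsilon^{-3})$ complexity for Lipschitz losses. Zhang and Cutkosky [11] combined momentum with random scaling of the steps, and constrained versions appear in [12, 13]. This rate is optimal for Lipschitz losses even with exact gradients [14]. All these methods randomize their query points. Deterministic methods need exponentially many queries on that class [15, 16].

For differences of convex functions, Kong and Lewis [17] gave a deterministic $O(\delta^{-1}\varepsilon^{-4})$ method. It uses function values, directional subgradients and a line search, and its nonconvexity modulus can be smaller than $G$. Stochastic methods such as [18, 19] need separate access to the two convex parts.

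**New here.** To my knowledge:

- Theorem 1 is the first dimension-free rate for unmodified SGD, with or without momentum, on a class containing all ReLU networks. Theorem 2 shows that it is sharp.
- Theorems 1 and 2 give the first exponential separation in Goldstein complexity between SGD and ordinary heavy-ball SGD.
- Corollary 3(b) improves the deterministic complexity on $\mathrm{DC}(G)$ from $\delta^{-1}\varepsilon^{-4}$ to $\delta^{-1}\varepsilon^{-3}$, using a weaker oracle.
- Theorem 4 gives polynomial rates with noise and constraints, uniformly over the class, and shows that the exponent must decay like $1/d$.

## 2. Networks and backpropagation

Closure of difference-of-convex functions under composition is due to Hartman [20]. The same argument also tracks the derivatives.

**Proposition 5.** Let $X$ be compact. Suppose $f$ is computed from the coordinates of $x$ by a finite circuit, each of whose gates is either

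- a finite convex function on some $\mathbb R^r$, or
- a function that is $C^2$ near a compact convex set containing all its possible inputs.

Let $\mathcal D(x)$ be the set of outputs of the chain rule when any subgradient may be used at each convex gate. Then $(f,\mathcal D)\in\mathrm{DC}(G)$ for some finite $G$.

*Proof.* The property holds for coordinates and is preserved by linear combinations. A $C^2$ gate is a difference of two convex $C^2$ gates on its input set, by adding and subtracting a large quadratic. By induction it suffices to treat $\sigma(h_1,\dots,h_r)$, where $\sigma$ is convex and each $h_i=\varphi_i-\psi_i$ has the property.

By compactness, the subgradients $t$ of $\sigma$ that can be used satisfy $|t_i|\le K$ for some $K$. Set $\psi=K\sum_i(\varphi_i+\psi_i)$ and $\varphi=\sigma(h)+\psi$. For such a subgradient $t$ at $h(x)$,

$$\varphi(y)-\varphi(x)\ge\sum_i\Big[(K+t_i)\big(\varphi_i(y)-\varphi_i(x)\big)+(K-t_i)\big(\psi_i(y)-\psi_i(x)\big)\Big].$$

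Write the chain-rule output for $h_i$ as $u_i-w_i$. Then $u=\sum_i[(K+t_i)u_i+(K-t_i)w_i]$ and $w=K\sum_i(u_i+w_i)$ are bounded subgradients of $\varphi$ and $\psi$. Their difference is the chain-rule output $\sum_it_i(u_i-w_i)$. ∎

This covers ReLU, max-pooling, products, softmax, cross-entropy of logits, and averages over a finite data set. Backpropagation on a uniformly sampled example gives a bounded unbiased $g_k$. So Theorems 1 and 4(a) apply.

## 3. Proof of Theorem 1

Write $v_k=u_k-w_k$ as in the definition of $\mathrm{DC}(G)$, and put $T=N+M\le2N$. By the optimality condition for the projection, there are $n_{k+1}\in N_X(x_{k+1})$ with

$$m_{k+1}=\beta m_k+\theta a_{k+1},\qquad a_{k+1}:=-(g_k+n_{k+1}). \tag{4}$$

For $k\le0$ set $x_k=x_0$ and $m_k=a_k=n_k=0$. Nonexpansiveness of $\Pi_X$ gives $|m_{k+1}|\le\beta|m_k|+\theta|g_k|$, so

$$\mathbb E|m_k|^2\le G^2. \tag{5}$$

Let $\bar a_k=\frac1M\sum_{i=k+1}^{k+M}a_i$. The vector $\frac1M\sum_{i=k}^{k+M-1}(v_i+n_{i+1})$ lies in the set defining $S_{b_k}(x_k)$. It differs from $-\bar a_k$ by an average of $M$ martingale differences. Hence

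$$\mathbb E\,S_{b_k}(x_k)^2\le2\,\mathbb E|\bar a_k|^2+2G^2/M. \tag{6}$$

For $s\in(0,1]$ define the moving average

$$V_k=s\sum_{l\ge0}(1-s)^la_{k-l}.$$

For $s=\theta$ it equals $m_k$. Summing the identity $sa_i=V_i-V_{i-1}+sV_{i-1}$ gives

$$\bar a_k=\frac{V_{k+M}-V_k}{sM}+\frac1M\sum_{i=k}^{k+M-1}V_i .$$

By the triangle inequality in $\ell^2$,

$$\sum_{k=0}^{N-1}|\bar a_k|^2\le9\sum_{k=0}^T|V_k|^2\qquad\text{whenever } sM\ge1. \tag{7}$$

It remains to bound the energy of these moving averages.

### 3.1 The momentum bound

The idea is to test $u_k$ against the previous step and $w_k$ against the next step. Convexity then has the favorable sign in both terms, and momentum makes the two steps nearly equal.

**Lemma 6.** If $\theta\le1/2$, then $\sum_{k=1}^T\mathbb E|m_k|^2\le\Delta/\alpha+5T\theta G^2$.

*Proof.* Take the inner product of (4) with $m_{k+1}/\theta$ and use $\langle n_{k+1},m_{k+1}\rangle\ge0$:

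$$|m_{k+1}|^2+\frac\beta{2\theta}\big(|m_{k+1}|^2-|m_k|^2+|m_{k+1}-m_k|^2\big)\le-\langle g_k,m_{k+1}\rangle .$$

The right side equals

$$-\langle u_k+\xi_k,m_k\rangle+\langle w_k,m_{k+1}\rangle-\langle g_k+w_k,m_{k+1}-m_k\rangle .$$

By convexity,

$$\alpha\langle u_k,m_k\rangle\ge\varphi(x_k)-\varphi(x_{k-1}),\qquad \alpha\langle w_k,m_{k+1}\rangle\le\psi(x_{k+1})-\psi(x_k).$$

Since $\beta\ge1/2$, the last of the three terms is at most $\frac\beta{2\theta}|m_{k+1}-m_k|^2+\theta(|g_k|+G)^2$. Sum over $0\le k<T$ and use $\varphi(x_{T-1})\ge\varphi(x_T)-\alpha G|m_T|$:

$$\sum_{k=1}^T|m_k|^2+\frac\beta{2\theta}|m_T|^2\le\frac\Delta\alpha+G|m_T|+\sum_{k=0}^{T-1}\Big[\theta(|g_k|+G)^2-\langle\xi_k,m_k\rangle\Big].$$

Finally $G|m_T|\le\frac\beta{2\theta}|m_T|^2+\theta G^2$. Take expectations. ∎

### 3.2 The logarithmic bound

Without strong momentum, consecutive steps need not be close. We instead test $u_k$ against an average of past steps and $w_k$ against an average of future steps. At any single time scale the mismatch can be large. However, the mismatches at different scales are concentrated in different frequency bands, so they cannot all correlate strongly with the one bounded sequence $(w_k)$.

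For the analysis, set $g_k=0$ for $k\ge T$ and continue (1). This changes nothing up to time $T$. Afterwards $|m_{k+1}|\le\beta|m_k|$. So $(m_k)$ and $(a_k)$ are absolutely summable, and $x_k$ converges to some $x_\infty\in X$.

For $k\notin[0,T)$, choose any subgradients $u_k,w_k$ of $\varphi,\psi$ at $x_k$ of norm at most $G$. Write $\|\cdot\|$ for the norm of $\ell^2(\mathbb Z;\mathbb R^d)$.

Fix $0<s\le\theta/2$ and put $\lambda=1-s$. Substituting $a_k=(m_k-\beta m_{k-1})/\theta$ gives

$$V_k=\sum_{l\ge0}p_lm_{k-l},\qquad p_0=\frac s\theta,\qquad p_l=\frac s\theta(\theta-s)\lambda^{l-1}\quad(l\ge1).$$

The weights are nonincreasing, with $\sum p_l=1$ and $\sum lp_l=1/s-1/\theta$. Define the forward average

$$W_k=\sum_{l\ge0}p_lm_{k+1+l}.$$

With $c_l=p_{l-1}-p_l\ge0$, summation by parts gives $\sum_{l\ge1}lc_l=1$ and

$$\alpha V_k=\sum_{l\ge1}c_l(x_k-x_{k-l}),\qquad\alpha W_k=\sum_{l\ge1}c_l(x_{k+l}-x_k). \tag{8}$$

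**Lemma 7 (one scale).** There is a random variable $R_s$ with $\mathbb ER_s\le sTG^2+2G^2/s$ such that

$$\|V\|^2\le\frac\Delta\alpha+\sum_{k=0}^{T-1}\langle w_k,V_k-W_k\rangle+R_s .$$

*Proof.* By (8), $\langle n_k,V_k\rangle\ge0$. Since $V_{k+1}+sn_{k+1}=\lambda V_k-sg_k$, it follows that $|V_{k+1}|^2\le|\lambda V_k-sg_k|^2$. Sum over $k\ge0$ and use $1-\lambda^2\ge2\lambda s$ and $2\lambda\ge1$:

$$\|V\|^2\le-\sum_{k=0}^{T-1}\langle g_k,V_k\rangle+s\sum_{k=0}^{T-1}|g_k|^2. \tag{9}$$

By (8) and convexity,

$$\alpha\sum_{k\in\mathbb Z}\langle u_k,V_k\rangle\ge\sum_{l\ge1}c_l\sum_{k\in\mathbb Z}\big(\varphi(x_k)-\varphi(x_{k-l})\big)=\varphi(x_\infty)-\varphi(x_0).$$

The sums converge absolutely because $\varphi$ is Lipschitz. In the same way, $\alpha\sum_{k\in\mathbb Z}\langle w_k,W_k\rangle\le\psi(x_\infty)-\psi(x_0)$. Therefore

$$\sum_{k\in\mathbb Z}\big(\langle w_k,W_k\rangle-\langle u_k,V_k\rangle\big)\le\Delta/\alpha .$$

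Substituting $g_k=u_k-w_k+\xi_k$ in (9) proves the inequality, with

$$R_s=\sum_{k=0}^{T-1}\big(s|g_k|^2-\langle\xi_k,V_k\rangle\big)+G\sum_{k\notin[0,T)}\big(|V_k|+|W_k|\big).$$

The vector $V_k$ is $\mathcal F_k$-measurable, so the first sum has mean at most $sTG^2$.

For the second sum, recall that $m_k=V_k=0$ for $k\le0$, that $\mathbb E|m_k|\le G$, and that $\mathbb E|m_{T+i}|\le\beta^iG$. Hence each of $\sum_{k\notin[0,T)}\mathbb E|V_k|$ and $\sum_{k\notin[0,T)}\mathbb E|W_k|$ is at most $G\sum_lp_l(l+1/\theta)=G/s$. ∎

Let $V^j,W^j$ denote these sequences for $s_j=\theta2^{-j}$, where $j=1,\dots,J$.

**Lemma 8 (many scales).** On every sample path,

$$\Big\|\sum_{j=1}^Jj\,(V^j-W^j)\Big\|^2\le C\sum_{j=1}^Jj\,\|V^j\|^2 .$$

*Proof.* Let $\hat a(\omega)=\sum_ka_ke^{-ik\omega}$, and likewise for the other sequences. By symmetry it suffices to consider $0<\omega\le\pi$. At scale $s$, put

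$$P(\omega)=\sum_lp_le^{-il\omega}=\frac{s(1-\beta e^{-i\omega})}{\theta(1-\lambda e^{-i\omega})}.$$

Then $\hat V=P\hat m$ and $\hat W=e^{i\omega}\overline P\hat m$. Also $|\hat V|=\mu_s|\hat a|$, where

$$\mu_s^2=\frac{s^2}{s^2+4\lambda\sin^2(\omega/2)},\qquad\frac{s^2}{s^2+\omega^2}\le\mu_s^2\le\min\Big\{1,\frac{9s^2}{\omega^2}\Big\}.$$

For $0\le t<1$ we have $0\le\arg(1-te^{-i\omega})\le t\omega/(1-t)$. Since $\beta\le\lambda$, this gives $|\arg P|\le\lambda\omega/s$. Thus

$$\big|1-e^{i\omega}\overline P/P\big|\le\min\{2,\ \omega+2\lambda\omega/s\}\le2\min\{1,\omega/s\},$$

and consequently $|\hat V-\hat W|\le6\min\{\omega/s,s/\omega\}\,|\hat a|$.

By Parseval's identity, it suffices to show $B(\omega)^2\le CA(\omega)$, where

$$A=\sum_{j=1}^J\frac{j\,s_j^2}{s_j^2+\omega^2},\qquad B=\sum_{j=1}^Jj\min\Big\{\frac\omega{s_j},\frac{s_j}\omega\Big\}.$$

If $\omega>s_1$, then $B\le4s_1/\omega$ and $A\ge s_1^2/(2\omega^2)$. Otherwise, let $r\le J$ be the largest index with $s_r\ge\omega$. Then $A\ge r(r+1)/4$, and

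$$B\le\sum_{j\le r}j2^{j-r}+\sum_{j>r}j2^{r+1-j}\le4(r+1).$$

In both cases $B^2\le32A$. ∎

Put $Q=\sum_jj\,\mathbb E\|V^j\|^2$. This is finite because $\|V^j\|\le\|m\|$. Multiply Lemma 7 at scale $s_j$ by $j$ and sum over $j$. The sequence $(w_k)$ is the same at all scales, and $\sum_{k=0}^{T-1}|w_k|^2\le TG^2$. Cauchy–Schwarz, Lemma 8 and $\sum_jjs_j\le2$ give

$$Q\le J^2\Big(\frac\Delta\alpha+\frac{2G^2}{s_J}\Big)+2TG^2+CG\sqrt{TQ}.$$

Hence $Q\lesssim J^2(\Delta/\alpha+G^2/s_J)+TG^2$. If $s_JM\ge1$, then (7) applies at every scale, and

$$\frac1N\sum_{k=0}^{N-1}\mathbb E|\bar a_k|^2\le\frac{18Q}{NJ^2}\lesssim\frac\Delta{\alpha N}+\frac{G^2}{s_JN}+\frac{G^2}{J^2}. \tag{10}$$

### 3.3 Conclusion

We first prove (2) with $\theta$ in place of the minimum. For $\theta\le1/2$ this follows from (6), from (7) with $s=\theta$, and from Lemma 6. For $\theta>1/2$ it follows from $S_{b_k}(x_k)\le G$.

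We next prove (2) with $1/\log^2M$ in place of the minimum. For $M<16$ it is again trivial. If $\theta\le M^{-1/4}$, it follows from the first bound. In the remaining case take $J=\lfloor\frac14\log_2M\rfloor\ge1$. Then $s_J\ge M^{-1/2}$, and (6) and (10) give the claim because $M\le N$.

Finally, $b_k^2\le\alpha^2M\sum_{i=k+1}^{k+M}|m_i|^2$. So (3) follows from (5) and, when $\theta\le1/2$, from Lemma 6. ∎

**Proof of Corollary 3.** Let $\kappa$ be uniform on $\{0,\dots,N-1\}$ and independent of the run. Suppose $\mathbb Eb_\kappa^2\le\delta^2/4$ and $\mathbb ES_{b_\kappa}(x_\kappa)^2\le\varepsilon^2/4$. Markov's inequality and the monotonicity of $S_\delta$ in $\delta$ then give $S_\delta(x_\kappa)\le\varepsilon$ with probability at least $1/2$.

For (a), take $M=\lceil\sqrt N\rceil$ and $\alpha=\delta/(2GM)$. The term $\Delta/(\alpha N)$ is $O(\Delta G/(\delta\sqrt N))$, and $N^{-1/2}\lesssim\min\{\theta,1/\log^2N\}$. The lower bound is Theorem 2.

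For (b), let $C\ge1$ be the constant of Theorem 1, and take

$$M=\lceil8CG^2/\varepsilon^2\rceil,\qquad\theta=1/M,\qquad\alpha=\delta/(M\varepsilon),\qquad N=\max\{M,\lceil8C\Delta/(\alpha\varepsilon^2)\rceil\}.$$

With exact gradients we have $S_{b_k}(x_k)\le|\bar a_k|$, and the proof above bounds the average of $|\bar a_k|^2$ itself. Return the index minimizing $|\bar a_k|^2/\varepsilon^2+b_k^2/\delta^2$. It can be computed from $x_0,\dots,x_{N+M}$. ∎

## 4. Lower bounds

We build a function on which the method goes uphill at rate $\varepsilon^2$. We then add one coordinate with constant slope $\varepsilon$, whose descent exactly cancels this ascent. The first tool is interpolation by maxima of affine functions, which is standard in convex lower bounds.

Multiplying $f$ by a constant only rescales $G$, $\Delta$ and the step sizes. We may therefore assume $G=41$.

**Lemma 9.** Let $0<\varepsilon\le1$ and $0=\tau_0<\dots<\tau_N$. Let $z_k,h_k,w_k\in\mathbb R^n$ satisfy $|h_k|\le4$, $|w_k|\le18$ and, for all $j,k$,

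$$\langle h_k,z_j-z_k\rangle\le\varepsilon^2|\tau_j-\tau_k|,\qquad\langle w_k,z_j-z_k\rangle\le-3\varepsilon^2|\tau_j-\tau_k|. \tag{11}$$

Put $x_k=(z_k,-\varepsilon\tau_k)$. There is a piecewise linear $f\in\mathrm{DC}(41)$ on $\mathbb R^{n+1}$ with $\inf f=-\Delta$ that is affine near each $x_k$ and satisfies

$$f(x_k)=0,\qquad\nabla f(x_k)=(h_k,\varepsilon),\qquad S_\delta(x_k)\ge\varepsilon\quad\text{for }\delta<\Delta/41.$$

*Proof.* Define

$$\varphi_0(z)=\max_k\big[\varepsilon^2\tau_k+\langle h_k+w_k,z-z_k\rangle\big],\qquad\psi(z)=\max_k\langle w_k,z-z_k\rangle .$$

At $z=z_j$, a term with $k\ne j$ in the first maximum is at most $\varepsilon^2\tau_k-2\varepsilon^2|\tau_j-\tau_k|<\varepsilon^2\tau_j$. A term with $k\ne j$ in the second maximum is negative. So both maxima are attained only at $k=j$, and near $z_j$,

$$\varphi_0(z)-\psi(z)=\varepsilon^2\tau_j+\langle h_j,z-z_j\rangle .$$

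Now set

$$f(z,y)=\max\{\varphi_0(z)-\psi(z)+\varepsilon y,\ -\Delta\}=\max\{\varphi_0(z)+\varepsilon y,\ \psi(z)-\Delta\}-\psi(z).$$

This is a $23$-Lipschitz convex function minus an $18$-Lipschitz convex function. It has the stated values, gradients and infimum.

Since $f$ is $41$-Lipschitz, $f>-\Delta$ on the open ball of radius $\Delta/41$ about $x_k$. On that ball every Clarke subgradient has last coordinate $\varepsilon$, and so does every convex combination of them. ∎

### 4.1 Proof of Theorem 2

Put $J=\lceil\log_2N\rceil+1$ and $\varepsilon=\min\{\sqrt\theta,1/J\}$. We need slowly varying velocities whose past and future are linearly separated at every time. The construction is a weighted form of the classical logarithmic factorization of the triangular matrix (cf. [21]).

**Lemma 10.** There are vectors $U_{-1},\dots,U_N$ and $B_0,\dots,B_N$, in a Euclidean space depending only on $N$, such that for $0\le i<N$ and $0\le k\le N$:

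1. $|U_k|\le\varepsilon$, $\ |U_k-U_{k-1}|\le3\theta$, and $|B_k|\le3/\varepsilon^2$.
2. If $i\ge k$, then $\langle B_k,U_i\rangle\ge\frac12$ and $\langle U_k-U_{k-1},U_i\rangle\ge0$.
3. If $i<k$, then $\langle B_k,U_i\rangle\le-\frac12$ and $\langle U_k-U_{k-1},U_i\rangle\le0$.

*Proof.* Let $L$ range over $1,2,4,\dots,2^{J-1}$. Take orthonormal vectors $e_{L,l}$ with $l\in\mathbb Z$; only finitely many will be used. Put $\chi_i^L=L^{-1/2}\sum_{l=i}^{i+L-1}e_{L,l}$. Then

$$\langle\chi_i^L,\chi_k^L\rangle=\Lambda_L(i-k),\qquad\Lambda_L(t):=(1-|t|/L)_+ .$$

Define $A_L>0$ by $A_L^{-2}=J/\varepsilon^2+1/(\theta^2\sqrt L)$, and set

$$U_i=\sum_LA_L\chi_i^L,\qquad B_k=\sum_LA_L^{-1}\big(\chi^L_{k+L-1}-\chi^L_{k-L}\big).$$

Using $2\sum_LL^{-1/2}\le7$, $J\le1/\varepsilon$ and $\theta\ge\varepsilon^2$, we obtain

$$|U_k|^2=\sum_LA_L^2\le\varepsilon^2,\qquad|U_k-U_{k-1}|^2=\sum_L\frac{2A_L^2}L\le7\theta^2,$$

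$$|B_k|^2=2\sum_LA_L^{-2}\le\frac{2J^2}{\varepsilon^2}+\frac7{\theta^2}\le\frac9{\varepsilon^4}.$$

For $i\ge k$ we have $\langle B_k,U_i\rangle=\sum_L\Lambda_L(t-L)$ with $t=i-k+1$. For $i<k$ we have $\langle B_k,U_i\rangle=-\sum_L\Lambda_L(t-L)$ with $t=k-i$. In both cases $1\le t\le N$. So some $L$ satisfies $L/2<t\le L$, and it contributes $t/L>1/2$ to the sum.

Finally, $\langle U_k,U_i\rangle=\sum_LA_L^2\Lambda_L(i-k)$ is a nonincreasing function of $|i-k|$. This gives the signs of $\langle U_k-U_{k-1},U_i\rangle$. ∎

Let $\rho_k=1-\beta^k$, with $\rho_0=0$, so that $\rho_{k+1}=\beta\rho_k+\theta$. Define

$$h_k=-U_k-\frac{\beta\rho_k}\theta(U_k-U_{k-1}),\qquad w_k=-6\varepsilon^2B_k .$$

Then $|h_k|\le4$ and $|w_k|\le18$. These vectors do not depend on the step sizes.

Run (1) from $x_0=0$, reporting value $0$ and gradient $(h_k,\varepsilon)$ at time $k$. The rule produces some steps $\alpha_k>0$. By induction, $m_{k+1}=\rho_{k+1}(U_k,-\varepsilon)$. Thus $x_k=(z_k,-\varepsilon\tau_k)$, where

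$$\tau_{k+1}-\tau_k=\alpha_k\rho_{k+1}>0,\qquad z_{k+1}-z_k=(\tau_{k+1}-\tau_k)U_k .$$

If $j>k$, then $z_j-z_k$ is $|\tau_j-\tau_k|$ times a convex combination of the $U_i$ with $k\le i<N$. If $j<k$, it is $-|\tau_j-\tau_k|$ times a convex combination of the $U_i$ with $0\le i<k$. In both cases Lemma 10 gives

$$\langle B_k,z_j-z_k\rangle\ge\tfrac12|\tau_j-\tau_k|,\qquad\langle U_k-U_{k-1},z_j-z_k\rangle\ge0,\qquad|\langle U_k,z_j-z_k\rangle|\le\varepsilon^2|\tau_j-\tau_k| .$$

These imply (11). The function of Lemma 9 agrees with every reported value and gradient. Since the rule is deterministic, the actual run on this function is the run just constructed. ∎

### 4.2 Proof of Theorem 4(b)

Put $\tau_k=\sum_{i<k}\alpha_i$, $a=\min_k\alpha_k$, $K=R^{1/J}$ and $\varepsilon=1/(JK)$. Let $\omega_l=K^{-l}/a$ for $l=1,\dots,J$. In $\mathbb C^J=\mathbb R^{2J}$ define

$$z_k=\frac\varepsilon{\sqrt J}\big(\omega_l^{-1}e^{i\omega_l\tau_k}\big)_{l\le J},\qquad w_k=\frac{18}{\sqrt J}\big(e^{i\omega_l\tau_k}\big)_{l\le J}.$$

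Set $h_k=-(z_{k+1}-z_k)/\alpha_k$ for $k<N$, and $h_N=0$. The points $z_k$ lie on a curve of speed $\varepsilon$. So $|h_k|\le\varepsilon$, and the first inequality in (11) holds.

For $j\ne k$, the number $t=|\tau_j-\tau_k|$ lies in $[a,aK^J]$. Hence $\omega_lt\in[1/K,1]$ for some $l$. Since $1-\cos s\ge s^2/3$ on $[0,1]$,

$$\langle w_k,z_j-z_k\rangle=-\frac{18\varepsilon}J\sum_l\frac{1-\cos\omega_lt}{\omega_l}\le-\frac{6\varepsilon t}{JK}=-6\varepsilon^2t .$$

Lemma 9 applies, and by construction $x_{k+1}=x_k-\alpha_k\nabla f(x_k)$. If $d>2J+1$, add coordinates on which $f$ does not depend. ∎

## 5. Proof of Theorem 4(a)

We cut the trajectory into blocks such that, within a block, all subgradients give nearly the same slope along the block's chord. A volume argument shows that this can be done cheaply.

Let $x_0,\dots,x_M\in\mathbb R^d$ satisfy $|x_{k+1}-x_k|\le1$. Let $P_k=(q_k,w_k)\in\mathbb R^{2d}$ satisfy $|P_k|\le1$ and

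$$\langle q_j-q_i,x_j-x_i\rangle\ge0,\qquad\langle w_j-w_i,x_j-x_i\rangle\ge0\qquad\text{for all }i,j. \tag{12}$$

A *block* is a set $I=\{a,\dots,b\}$ of consecutive indices. Put $D_I=x_b-x_a$ and

$$\operatorname{osc}(I)=\max_{i,j\in I}\langle q_i-q_j,D_I\rangle+\max_{i,j\in I}\langle w_i-w_j,D_I\rangle .$$

**Lemma 11.** For all $r\ge1$ and $\gamma\ge2$, there is a partition of $\{0,\dots,M\}$ into blocks whose *cost* $\sum_I(r+\operatorname{osc}(I))$ is at most $C_d(M/\gamma+\gamma^{12d}r)$.

*Proof.* Let $n=2d$. For a convex body $K\subset\mathbb R^n$, write $\operatorname{wid}_eK=\max_K\langle\cdot,e\rangle-\min_K\langle\cdot,e\rangle$. We use two classical facts.

- **(F1)** The centroid $c$ of $K$ satisfies $\max_K\langle\cdot,e\rangle-\langle c,e\rangle\ge\operatorname{wid}_eK/(n+1)$. This is the Minkowski–Radon inequality.
- **(F2)** If $K'\subseteq K$ is convex and $\operatorname{vol}K'\ge\operatorname{vol}K/\gamma$, then $\operatorname{wid}_eK\le n\gamma\operatorname{wid}_eK'$.

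To see (F2), let $|e|=1$ and let $A$ be the largest volume of a section of $K$ orthogonal to $e$. Then $\operatorname{vol}K'\le A\operatorname{wid}_eK'$. A double cone over that section gives $\operatorname{vol}K\ge A\operatorname{wid}_eK/n$.

Let $\mathbb B$ be the unit ball of $\mathbb R^n$, and set

$$\mu=2/\gamma^2,\qquad K(I)=\operatorname{conv}\{P_i:i\in I\}+\mu\mathbb B,\qquad\nu_h=\gamma^h\operatorname{vol}(\mu\mathbb B).$$

Say that $I$ *has level $h$* if $\operatorname{vol}K(I)<\nu_h$. No nonempty block has level $0$. Every block has level $2n$, because $\nu_{2n}=\operatorname{vol}(2\mathbb B)$.

We prove by induction on $h$ that every block $I$ of level $h$ has a partition of cost at most $C_{d,h}(|I|/\gamma+\gamma^{3h}r)$. The case $h=0$ is vacuous, and the case $h=2n$ proves the lemma.

Let $I$ have level $h\ge1$. Scanning from the left, repeatedly cut off the shortest initial *piece* $I'$ with $\operatorname{vol}K(I')\ge\nu_{h-1}$. What remains at the end is empty or has level $h-1$, and we partition it by induction. Put $\ell=\gamma^{3h-2}r$. Call a piece *short* if it has at most $\ell$ elements, and *long* otherwise.

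*Merging short pieces.* The *core* of a short piece $I'$ is the body $K(I')$ shrunk by a factor $1/2$ about its centroid. Take the first short piece $I'$, which we call a leader. Let $I''$ be the last short piece whose core meets the core of $I'$; possibly $I''=I'$. Merge all pieces from $I'$ to $I''$ into one block $H$, and repeat to the right of $H$.

The cores of the leaders are pairwise disjoint. They lie in $K(I)$, and each has volume at least $2^{-n}\nu_{h-1}$. So there are at most $2^n\gamma$ merged blocks.

To bound $\operatorname{osc}(H)$, let $e$ be $(D_H,0)$ or $(0,D_H)$. For $i\in I'$ and $j\in I''$ we have $|D_H-(x_j-x_i)|\le2\ell$. So (12) gives $\langle P_j-P_i,e\rangle\ge-4\ell$, and therefore

$$\max_{K(I')}\langle\cdot,e\rangle\le\min_{K(I'')}\langle\cdot,e\rangle+\eta,\qquad\eta:=4\ell+2\mu|H| .$$

A common point of the two cores lies in $K(I'')$. By (F1), its inner product with $e$ is at least $\operatorname{wid}_eK(I')/(2n+2)$ below the maximum over $K(I')$. Hence $\operatorname{wid}_eK(I')\le(2n+2)\eta$.

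By (F2), $\operatorname{wid}_eK(I)\le2n(n+1)\gamma\eta$. Adding the bounds for the two choices of $e$ gives

$$\operatorname{osc}(H)\le16n(n+1)\big(\gamma\ell+|H|/\gamma\big).$$

The merged blocks therefore have total cost at most $C_d(|I|/\gamma+\gamma^2\ell)=C_d(|I|/\gamma+\gamma^{3h}r)$.

*Long pieces that were not merged.* Make the last element of such a piece $I'$ a block by itself, at cost $r$. The rest of $I'$ has level $h-1$ by minimality. Since $\gamma^{3h-3}r=\ell/\gamma\le|I'|/\gamma$, induction gives a partition of $I'$ of cost at most $(2C_{d,h-1}+1)|I'|/\gamma$.

Adding the costs of the merged blocks, the long pieces and the remainder completes the induction. ∎

**Proof of Theorem 4(a).** With $\beta=0$, equation (4) reads $x_{k+1}=x_k-\alpha(g_k+n_{k+1})$. Since $x_k\in X$ and $|g_k|\le G$, we have $|n_{k+1}|\le G$ and $|x_{k+1}-x_k|\le\alpha G$.

The vector $q_k=u_k+n_k$ is a subgradient of $\varphi$ at $x_k$ relative to $X$. So (12) holds, and $|(q_k,w_k)|\le3G$.

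Fix a window $\{k,\dots,k+M\}$ and set

$$r=1+\frac1G\max_{1\le l\le M}\Big|\sum_{i=k}^{k+l-1}\xi_i\Big| .$$

Doob's inequality gives $\mathbb Er\le3\sqrt M$. Apply Lemma 11 on each sample path, after dividing positions by $\alpha G$ and subgradients by $3G$. In the original units, it gives a partition of the window with

$$\sum_I\big(3\alpha G^2r+\operatorname{osc}(I)\big)\le C_d\,\alpha G^2\big(M/\gamma+\gamma^{12d}r\big). \tag{13}$$

For a block $I=\{a,\dots,b\}$ with $b>a$, convexity gives

$$f(x_b)-f(x_a)\le\langle q_b-w_a,D_I\rangle\le\frac1{b-a}\sum_{i=a}^{b-1}\langle q_i-w_i,D_I\rangle+\operatorname{osc}(I).$$

The iteration gives

$$\sum_{i=a}^{b-1}(q_i-w_i)=-\frac{D_I}\alpha+\Big(n_a-n_b-\sum_{i=a}^{b-1}\xi_i\Big).$$

The term in parentheses has norm at most $2Gr$, and $|D_I|\le\alpha G(b-a)$. Hence

$$f(x_b)-f(x_a)\le-\frac{|D_I|^2}{\alpha(b-a)}+2\alpha G^2r+\operatorname{osc}(I).$$

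Since $f$ is $2G$-Lipschitz, each step between consecutive blocks satisfies $f(x_{i+1})-f(x_i)\le-|x_{i+1}-x_i|^2/\alpha+3\alpha G^2$. Add all these inequalities, and use (13) and Cauchy–Schwarz:

$$f(x_{k+M})-f(x_k)\le-\frac{|x_{k+M}-x_k|^2}{\alpha M}+C_d\,\alpha G^2\big(M/\gamma+\gamma^{12d}r\big).$$

Take $\gamma=M^{1/(24d+2)}$, so that $\gamma^{12d}\sqrt M=M/\gamma$. We may assume $\gamma\ge2$, since otherwise the theorem follows from $S_\delta(x_k)\le G$. Here $\bar a_k=(x_{k+M}-x_k)/(\alpha M)$, so

$$\mathbb E|\bar a_k|^2\le\frac{\mathbb E[f(x_k)-f(x_{k+M})]}{\alpha M}+\frac{C_dG^2}\gamma .$$

The function values telescope:

$$\sum_{k=0}^{N-1}\big(f(x_k)-f(x_{k+M})\big)=\sum_{k=0}^{M-1}\big(f(x_k)-f(x_{k+N})\big)\le M(\Delta+2\alpha G^2M).$$

Since $M/N\le1/M\le1/\gamma$ and $b_k\le\alpha GM=\delta$, inequality (6) completes the proof. ∎

## 6. Scope of the results

"Dimension-free" means that the dimension enters only through $G$ and $\Delta$. For a deep network, the constant $G$ from Proposition 5 can be much larger than the Lipschitz constant of the loss.

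The lower bounds are worst-case statements about the class $\mathrm{DC}(G)$. The hard function depends on the horizon and on the step-size rule, and it is not claimed to be a natural training loss. Randomized step sizes and line searches that query additional points are not covered.

The upper bounds assume conditionally unbiased gradients, so they do not cover the mixing data treated in [1] for smooth losses. The exact constant in the exponent $\Theta(1/d)$ remains open.
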